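# A short proof of the Locke–Witte theorems on circulant digraphs of outdegree three

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Locke and Witte found two infinite families of connected, non-hamiltonian circulant digraphs of outdegree three, and determined exactly when a circulant digraph on $2k$ vertices with generators $a$, $b$, $b+k$ is hamiltonian. We give short, self-contained proofs of these results. In both families, subtracting one generator from every step of a hamiltonian circuit leaves a rotation of a set of vertices, and this rotation has the wrong sign. In the remaining cases of their characterization, we construct a hamiltonian circuit directly.

## 1. INTRODUCTION

A connected circulant graph on at least three vertices is always hamiltonian, but a connected circulant digraph need not be. Rankin [6, Thm. 4] determined the exceptions of outdegree two, and Locke and Witte [2] showed that there are infinitely many of outdegree three. The purpose of this paper is to simplify the proof of their results.

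**Definition 1.1.** For a set $A$ of integers, the *circulant digraph* $\mathrm{Cay}(\mathbb Z_n;A)$ has the integers modulo $n$ as its vertices, and has an arc $x\to x+a$ whenever $x\in\mathbb Z_n$ and $a\in A$. If a hamiltonian circuit uses this arc, we say that $x$ *travels by* $a$.

The main result of [2] consists of the following two theorems.

**Theorem 3.1′ (Locke–Witte [2, Thm. 3.1]).** For no $k\ge 1$ is $\mathrm{Cay}(\mathbb Z_{12k};6k,6k+2,6k+3)$ hamiltonian.

**Theorem 4.4′ (Locke–Witte [2, Thm. 4.6]).** The digraph $\mathrm{Cay}(\mathbb Z_{2k};a,b,b+k)$ is hamiltonian precisely when $\gcd(a,b,k)=1$ and at least one of the following holds:

- $\gcd(a,2k)=1$ or $\gcd(b,k)=1$;
- $\gcd(a-b,k)\ne1$;
- $a$ and $k$ are even;
- $a$ is odd, and so is at least one of $b$ and $k$.

The last two conditions matter only when $\gcd(a-b,k)=1$. In that case $k$ is odd whenever $a$ and $b$ are both odd, so these two conditions may be replaced by the single condition $a\equiv k\pmod 2$. We prove the theorem in that form.

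The proofs in [2] work by repeatedly modifying a spanning union of circuits. For the first theorem, they use a count of arcs in six-vertex blocks, followed by a three-case analysis of a minimal counterexample. For the second, they construct a reference union of circuits and count its components, and they obtain hamiltonian circuits from a further minimality argument and three inductive constructions. Morris [4, §5] adapted the same method to noncyclic abelian groups, and Morris, Morris and Webb [5] relied on [2] in classifying the hamiltonian digraphs $\mathrm{Cay}(\mathbb Z_n;2,3,c)$. We know of no essentially different proof in the literature.

Our proofs need no such modifications. We compute the sign of a hypothetical circuit directly, and we build circuits by writing down their $a$-arcs. The only outside facts used are that the sign of a permutation is multiplicative, and that a connected digraph has an Euler circuit if indegree equals outdegree at each vertex.

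Several ingredients come from earlier work. Parity obstructions of this kind go back to Rankin [6], and Swan [8] treated them by signs of permutations. Lifting a permutation of $\mathbb Z_n$ to $\mathbb Z$ is a standard device [1], and the signs of permutations with restricted steps are studied in [3] and [7]. In Section 4 we keep from [2] the division into cases, the observation that in the critical case just one of $x$ and $x+k$ travels by $a$, and the placement of the $a$-arcs in our Case 2. The idea of lifting an Euler circuit from $\mathbb Z_k$ appears in [2, §5], where it is applied to the four generators $a,a+k,b,b+k$.

Section 2 records the sign computation. Sections 3 and 4 prove the two theorems.

## 2. A SIGN LEMMA

**Lemma 2.1.** Let $n$ be even, let $a\in A$, and let $\pi(x)$ denote the successor of $x$ on a hamiltonian circuit of $\mathrm{Cay}(\mathbb Z_n;A)$. Then
$$f(x)=\pi(x)-a$$
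defines a permutation of sign $(-1)^{a+1}$, whose fixed points are the vertices that travel by $a$.

*Proof.* Both $\pi$ and $\tau\colon x\mapsto x+1$ are $n$-cycles, hence odd, and $f=\tau^{-a}\pi$. The assertion about fixed points is immediate. ∎

## 3. A GENERATOR THAT IS AN INVOLUTION

**Theorem 3.1.** If $m$ is a positive multiple of $6$, then $\mathrm{Cay}(\mathbb Z_{2m};m,m+2,m+3)$ is not hamiltonian.

*Proof.* Suppose it is. Lemma 2.1, with $a=m$, gives an odd permutation $f(x)=x+\delta(x)$ of $\mathbb Z_{2m}$, where $\delta(x)\in\{0,2,3\}$. Regard $\delta$ as a function on $\mathbb Z$ of period $2m$. Then $F(x)=x+\delta(x)$ is a permutation of $\mathbb Z$, since it induces $f$ and commutes with translation by $2m$.

Let $S$ be the set of integers moved by $F$. The vertices $x$ and $x+m$ cannot both travel by $m$, as they would form a circuit of length two. Hence
$$x\notin S\quad\Longrightarrow\quad x+m\in S. \tag{$*$}$$
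In particular, the periodic set $S$ is nonempty. List its elements as $\cdots<s_{-1}<s_0<s_1<\cdots$.

If $x<y$ are in $S$, then
$$F(x)\le x+3\le y+2\le F(y).$$
Thus $F$ restricts to an order-preserving bijection of $S$, so there is a constant $w$ with $F(s_i)=s_{i+w}$ for all $i$. Since $0<F(s_i)-s_i\le3$, we have $1\le w\le 3$. Now $f$ is the $w$th power of the cycle in $\mathbb Z_{2m}$ induced by $s_i\mapsto s_{i+1}$. As $f$ is odd, $w\neq2$.

If $w=3$, then $s_{i+3}-s_i\le3$ for all $i$, so $S=\mathbb Z$ and $\delta$ is identically $3$. Every vertex then travels by $m+3$, and the circuit never leaves one residue class modulo $3$. This is impossible.

If $w=1$, then $s_{i+1}-s_i\ge2$ for all $i$, so $S$ contains no two consecutive integers. By $(*)$, neither does its complement. So $S$ is a residue class modulo $2$. This contradicts $(*)$, because $m$ is even. ∎

*Remark.* The form stated in [2, Cor. 1.4] follows at once. If $u=a-b$ is prime to $12k$ and $2a-3b\equiv6k\pmod{12k}$, then multiplication by $u$ sends $6k,6k+2,6k+3$ to $6k,b,a$. Hence $\mathrm{Cay}(\mathbb Z_{12k};6k,a,b)$ is not hamiltonian. The case $3a-2b\equiv 6k$ follows by exchanging $a$ and $b$.

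## 4. TWO GENERATORS THAT DIFFER BY AN INVOLUTION

Throughout this section, $G=\mathrm{Cay}(\mathbb Z_{2k};a,b,b+k)$. We say that a vertex of $G$ lies *over* its residue in $\mathbb Z_k$, so two vertices lie over each point of $\mathbb Z_k$.

**Definition 4.1.** An *$a$-path* is a path in $G$ of the form $x,x+a,\dots,x+ia$, with $i\ge0$. Given a partition $\mathcal P$ of $\mathbb Z_{2k}$ into $a$-paths, let $D(\mathcal P)$ be the digraph on $\mathbb Z_k$ that has one arc $x\to y+b$ for each path of $\mathcal P$ that starts over $x$ and ends over $y$. Loops and multiple arcs are allowed.

**Lemma 4.2.** If $D(\mathcal P)$ has an Euler circuit, then $G$ is hamiltonian.

*Proof.* The Euler circuit orders the paths cyclically in such a way that, if one path ends at the vertex $v$, the next starts at $v+b$ or $v+b+k$. Join the paths in this order. ∎

The next lemma supplies the partitions needed in the last case of the theorem. Let $K$ be the subgroup of $\mathbb Z_k$ generated by $a$, and let $\ell=|K|$. Note that $\ell a$ is congruent to $0$ or $k$ modulo $2k$.

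**Lemma 4.3.** Suppose $1\le t\le\ell$ and $\ell a\equiv tk\pmod{2k}$. Let $u\in\mathbb Z_k$, and regard the $t$-cycle
$$\sigma=\bigl(u,\ u+a,\ \dots,\ u+(t-1)a\bigr)$$
as a permutation of $u+K$. Then the vertices over $u+K$ can be partitioned into $a$-paths $P_x$, one for each $x\in u+K$, such that $P_x$ starts over $x$ and ends over $\sigma(x)$.

*Proof.* By translation, assume $u=0$. Put $v_i=i(a+k)\in\mathbb Z_{2k}$ for $0\le i<t$. For each $i<t-1$, take the one-arc path from $v_i$ to $v_i+a=v_{i+1}+k$. From $v_{t-1}$, take the $a$-path with $\ell-t+1$ arcs, which ends at
$$\ell a+(t-1)k=k=v_0+k.$$
These paths use the two vertices $v_i$ and $v_i+k$ over $ia$ once each, for $0\le i<t$. The interior of the last path uses one vertex over each of $ta,\dots,(\ell-1)a$. Make the other vertex over each of these points a one-vertex path. ∎

**Theorem 4.4.** The digraph $G$ is hamiltonian if and only if $\gcd(a,b,k)=1$ and at least one of the following holds:

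1. $\gcd(a,2k)=1$ or $\gcd(b,k)=1$;
2. $\gcd(a-b,k)\ne1$;
3. $a\equiv k\pmod2$.

*Proof.* ($\Rightarrow$) Since $G$ is connected, $\gcd(a,b,k)=1$. Assume (2) fails, so that $b-a$ generates $\mathbb Z_k$. Take $f$ as in Lemma 2.1, and let $S$ be the set of vertices that it moves. Then $f$ permutes $S$, and
$$f(x)\equiv x+(b-a)\pmod k\qquad\text{for } x\in S.$$
Hence $S$ has the same number of vertices over every point of $\mathbb Z_k$.

If this number is $0$, every vertex travels by $a$, so $\gcd(a,2k)=1$. If it is $2$, every vertex travels by $b$ or $b+k$, so $\gcd(b,k)=1$. If it is $1$, then $f$ is a $k$-cycle, so Lemma 2.1 gives $(-1)^{k-1}=(-1)^{a+1}$, which is (3).

($\Leftarrow$) We take the three conditions in turn.

*Case* 1. *Either $\gcd(a,2k)=1$ or $\gcd(b,k)=1$.* If $\gcd(b,k)=1$, then at least one of $b$ and $b+k$ is odd, and hence prime to $2k$. So, under either assumption, one of the three generators has order $2k$, and its arcs form a hamiltonian circuit.

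*Case* 2. *$\gcd(a-b,k)\neq1$.* Let $H$ be the subgroup of $\mathbb Z_k$ generated by $a-b$. The common image of $a$ and $b$ generates the nontrivial group $\mathbb Z_k/H$. Therefore the coset $H+a=H+b$ is disjoint from $H$, and every coset of $\langle b\rangle$ in $\mathbb Z_k$ meets $H$.

Over each point of $H$, choose one vertex $v$ and take the path $v,v+a$. These paths are disjoint. Complete them to a partition $\mathcal P$ with one-vertex paths. In $D(\mathcal P)$, the points of $H+a=H+b$ have indegree and outdegree $1$, and all other points have indegree and outdegree $2$.

There is a one-vertex path over every point $x$, so $D(\mathcal P)$ contains all the arcs $x\to x+b$. It also contains the arcs $h\to h+a+b$ for $h\in H$, which lead from each coset $C$ of $\langle b\rangle$ to $C+a$. Since $a$ and $b$ generate $\mathbb Z_k$, it follows that $D(\mathcal P)$ is connected. So it has an Euler circuit, and Lemma 4.2 applies.

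*Case* 3. *$a\equiv k\pmod 2$.* Let $p=\gcd(a,k)=k/\ell$ and $q=\gcd(b,k)$. These numbers are coprime, so $q$ divides $\ell$. Also $q$ is odd, for otherwise $b$, $k$ and $a$ would all be even. By Case 1 we may assume $q\ge3$.

Consider the cycle $\gamma=\bigl(0,a,\dots,(q-1)a\bigr)$ on $K$. Composing from right to left, we factor it as
$$\gamma=\sigma_{p-1}\cdots\sigma_1\sigma_0,$$
where each $\sigma_j$ is a cycle allowed by Lemma 4.3.

- If $\ell a\equiv k\pmod{2k}$, the allowed lengths are odd. Take $\sigma_0=\gamma$, and let every other $\sigma_j$ be the identity, a cycle of length $1$.
- If $\ell a\equiv0\pmod{2k}$, the allowed lengths are even. Since $\ell a=(a/p)k$, the number $a$ is even, and hence so are $k$ and $p$. Take $\sigma_0=\bigl(a,2a,\dots,(q-1)a\bigr)$, and let every other $\sigma_j$ be $(0,a)$. As $p-1$ is odd, the product is $(0,a)\sigma_0=\gamma$.

The cosets of $K$ in $\mathbb Z_k$ are $jb+K$, for $0\le j<p$. Apply Lemma 4.3 to each of them, using the translate of $\sigma_j$ by $jb$. This gives a partition $\mathcal P$ for which the arcs of $D(\mathcal P)$ are
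$$jb+x\ \longrightarrow\ (j+1)b+\sigma_j(x)\qquad(x\in K,\ 0\le j<p).$$
Thus $D(\mathcal P)$ is a disjoint union of circuits, each of which meets $K$, and the walk starting at $x\in K$ first returns to $K$ at
$$R(x)=\gamma(x)+pb.$$

Because $\gcd(pb,k)=pq$, the orbits of translation by $pb$ on $K=p\mathbb Z_k$ are the $q$ classes into which $K$ falls modulo $q$. Because $a$ is prime to $q$, each class contains exactly one of the points $0,a,\dots,(q-1)a$ moved by $\gamma$. Starting from such a point $x$, the iterates of $R$ are $\gamma(x)+pb,\ \gamma(x)+2pb,\dots$, and they run through the whole class of $\gamma(x)$, ending at $\gamma(x)$ itself. Since $\gamma$ permutes these $q$ points cyclically, $R$ is a single cycle on $K$. Hence $D(\mathcal P)$ is a single circuit, and Lemma 4.2 applies. ∎

*Remark.* For $\mathrm{Cay}(\mathbb Z_{12};4,3,9)$ we have $p=2$ and $q=\ell=3$. Case 3 produces six $4$-paths, which Lemma 4.2 joins in the cyclic order
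$$[0],\quad[3,7],\quad[4,8],\quad[11],\quad[2,6,10],\quad[1,5,9].$$
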